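\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\M}{\mathcal M}
\newcommand{\bb}{\bar b}
\DeclareMathOperator{\ord}{ord}

\title{Semi-root expansions of a plane branch and Euclidean division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez P\'erez used the toric embedded resolution to describe the monomials which occur when the Weierstrass polynomial of a plane branch is expanded in its first $j$ semi-roots. We prove his theorem using only Euclidean division and the order of vanishing along the branch. The proof is a single descending induction, and it identifies all the terms of least intersection multiplicity. We also give short proofs of the Abhyankar--Moh theorem on approximate roots and of both directions of Abhyankar's irreducibility criterion.
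\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Abhyankar and Moh \cite{AM}, a plane branch $f=0$ has often been studied through the expansions of $f\in\C\{x\}[y]$ in its \emph{approximate roots}, or more generally in a sequence of \emph{semi-roots} $f_1,\dots,f_g$ (see \cite{Abh1,GwP,PP}). A'Campo and Oka \cite{AO} related these polynomials to a resolution of the branch by toric modifications. Using this resolution, Gonz\'alez P\'erez attached to lattice points $(r,s)$ certain monomials $\M_j(r,s)$ in $x,f_1,\dots,f_j$. His main theorem \cite[Theorem 3.1]{GP} says that the expansion of $f$ in these monomials is supported on or above a segment whose end points both occur.

The proof in \cite{GP} follows the Newton polygon of each term through the successive modifications. It rests on the known shape of the strict transforms of $f$ and of the semi-roots. Poteaux and Weimann \cite[Section 3]{PW} prove a statement of the same kind, over more general fields, by pulling the expansion back along the transformations of the Newton--Puiseux algorithm. In MacLane's theory the corresponding result is obtained from chains of augmented valuations, with their higher Newton polygons and residual polynomials (see \cite{ML,FGMN,MON}).

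The proof given here (see Theorem \ref{main}) needs none of these constructions. We restrict each term of the $f_j$-adic expansion of a polynomial to the branch, and we mark it with a power of an indeterminate. A congruence shows that the leading part of the result is multiplicative (Lemma \ref{mult}). For $f_{j+1}$ this leading part is a binomial, and by descending induction the leading part for $f$ is a power of that binomial (Proposition \ref{power}). This is the whole argument. The only fact about branches that it uses is the existence of the normalization.

The ingredients have a history. That reduced monomials have distinct values is basic in \cite{Abh1}. The multiplicativity is MacLane's argument for augmented valuations \cite[Theorem 4.2]{ML} (see also \cite[Proposition 2.6]{NS}), in a case where the congruence replaces the theory of key polynomials. Descending induction on the semi-roots is familiar from proofs of the Abhyankar--Moh theorem (see \cite{GwP,PP}). Our contribution is the observation that these suffice for the full theorem, including its toric formulation.

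We also treat Abhyankar's irreducibility criterion \cite{Abh2}, which is Theorem 3.8 of \cite{GP}. Its sufficiency is deduced there from a toric resolution in $\C^{g+1}$, following \cite{GT}. We replace that step by a comparison of $g+1$ ratios (see Theorem \ref{criterion}), which is an elementary form of the idea behind Teissier's overweight deformations \cite{T}.

Section \ref{sec1} contains the arithmetic of semi-roots. Section \ref{sec2} defines the monomials $\M_j(r,s)$ and checks that they are those of \cite{GP}. The theorems are proved in Section \ref{sec3}, which does not depend on Section \ref{toric}.

\section{Plane branches, semi-roots and values}\label{sec1}

Let $f\in\C\{x\}[y]$ be an irreducible Weierstrass polynomial of degree $e_0>1$. Degrees are always taken in $y$. Let $\tau\mapsto(x(\tau),y(\tau))$ be the normalization of the branch $f=0$. For $h\in\C\{x\}[y]$ we write $h(\tau)=h(x(\tau),y(\tau))$, and we call
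\[
v(h):=\ord_\tau h(\tau)=(f,h)_0
\]
the \emph{value} of $h$. The finite values generate the group $\Z$. We put $\bb_0:=v(x)=e_0$.

\begin{definition}\label{semi}
Let $f_1,\dots,f_k\in\C\{x\}[y]$ be monic, with finite values $\bb_j:=v(f_j)$. Put $e_j:=\gcd(\bb_0,\dots,\bb_j)$ and $n_j:=e_{j-1}/e_j$. We say that $f_1,\dots,f_k$ is a \emph{sequence of semi-roots} of $f$ if
\[
\deg f_j=e_0/e_{j-1}\quad\text{and}\quad n_j>1\qquad\text{for }1\le j\le k.
\]
The sequence is \emph{complete} if $e_k=1$. In that case we write $g:=k$, $f_{g+1}:=f$ and $\bb_{g+1}:=\infty$.
\end{definition}

The semi-roots of \cite{GP} form a complete sequence in this sense (see Section \ref{toric}). The existence of complete sequences is proved in Proposition \ref{AMthm}.

A \emph{reduced monomial of level $j$} is a product $x^{i_0}f_1^{i_1}\cdots f_j^{i_j}$ with $i_0\ge0$ and $0\le i_k<n_k$ for $1\le k\le j$. Its degree is less than $n_1\cdots n_j=e_0/e_j$.

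Repeated division by $f_j$ gives the \emph{$f_j$-adic expansion} $h=\sum_s a_sf_j^s$ of a polynomial $h$, where $\deg a_s<\deg f_j$. Expand the $a_s$ in the same way in $f_{j-1},\dots,f_1$, and then in powers of $x$. This gives the \emph{$(x,f_1,\dots,f_j)$-expansion} of $h$. Its \emph{terms} are the products $Mf_j^s$, with $M$ reduced of level $j-1$, which occur with nonzero coefficient. If $\deg h<e_0/e_j$, all the terms are reduced of level $j$.

\begin{lemma}\label{values}
Let $f_1,\dots,f_j$ be a sequence of semi-roots, with $j\ge0$ in {\rm(i)}, {\rm(ii)} and $j\ge1$ in {\rm(iii)}, {\rm(iv)}.
\begin{enumerate}
\item[(i)] Each multiple of $e_j$ can be written in exactly one way as $\sum_{k=0}^j i_k\bb_k$, with $i_0\in\Z$ and $0\le i_k<n_k$ for $k\ge1$.
\item[(ii)] If $h\ne0$ and $\deg h<e_0/e_j$, the terms of $h$ have distinct values, and $v(h)$ is the least of them. In particular $v(h)\in e_j\Z$.
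\item[(iii)] If $f_{j+1}$ is a next semi-root, or if $j=g$, then $v(f_{j+1}-f_j^{n_j})=n_j\bb_j<\bb_{j+1}$.
\item[(iv)] Each multiple $w\ge n_j\bb_j$ of $e_j$ is the value of exactly one reduced monomial of level $j$, and this monomial has $i_0>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The class of $\bb_j$ generates the group $e_j\Z/e_{j-1}\Z$, which has order $n_j$. This determines $i_j$, and we continue by induction.

(ii) The values are distinct by (i). Collecting the powers of $x$, we write $h$ as a finite sum of products $\alpha(x)f_1^{i_1}\cdots f_j^{i_j}$. These have distinct values, so $v(h)$ is the least of them.

(iii) Put $A:=f_{j+1}-f_j^{n_j}$, so that $\deg A<e_0/e_j$. As $\bb_{j+1}\notin e_j\Z$, we have $\bb_{j+1}\neq n_j\bb_j$. Hence $A\ne0$, and $\bb_{j+1}\ne v(A)$ by (ii). The least of the three values $\bb_{j+1}$, $n_j\bb_j$, $v(A)$ is attained at least twice, which proves the claim.

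(iv) Write $w$ as in (i). By (iii), $\sum_{k=1}^j(n_k-1)\bb_k\le n_j\bb_j-\bb_1<w$. Therefore $i_0>0$.
\end{proof}

\section{Monomials in the semi-roots and lattice points}\label{sec2}

\subsection{The monomials $\M_j(r,s)$}

Fix a complete sequence of semi-roots. By Lemma \ref{values}(iii), the formulas
\begin{equation}\label{mj}
m_1e_1=\bb_1,\qquad m_je_j=\bb_j-n_{j-1}\bb_{j-1}\quad(2\le j\le g)
\end{equation}
define positive integers $m_j$.

\begin{definition}\label{Mrs}
Let $2\le j\le g$, $r\ge0$ and $0\le s<e_{j-1}$. We put $\M_j(r,s):=Mf_j^s$, where $M$ is the reduced monomial of level $j-1$ such that
\[
v(M)=re_{j-1}+(e_{j-1}-s)\,n_{j-1}\bb_{j-1}.
\]
It exists, is unique and contains $x$, by Lemma \ref{values}(iv).
\end{definition}

Adding $s\bb_j$ and using (\ref{mj}), we find
\begin{equation}\label{valM}
v(\M_j(r,s))-e_{j-1}\bb_j=re_{j-1}-(e_{j-1}-s)\,m_je_j .
\end{equation}

\subsection{Comparison with the toric resolution}\label{toric}

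This subsection serves only to identify our objects with those of \cite{GP}. The setting there is as follows. One has a chain of monomial maps
\begin{equation}\label{chart}
x_k=u_{k+1}^{c_k}x_{k+1}^{n_k},\qquad y_k=u_{k+1}^{d_k}x_{k+1}^{m_k},\qquad c_km_k-d_kn_k=1,\quad c_k,d_k\ge0,
\end{equation}
starting from $(x_1,y_1)=(x,f_1)$. At the point where the strict transform of the branch meets the exceptional divisor, $(x_k,y_k)$ are local coordinates and $u_2,\dots,u_k$ are units. The integers of \cite{GP} satisfy $v(x_k)=e_{k-1}=n_ke_k$, $v(y_k)=m_ke_k$, $n_k>1$ and $e_g=1$.

The semi-root $f_k$ has degree $n_1\cdots n_{k-1}$, and $y_k$ is its strict transform function. Omitting pull-backs from the notation, this means that $f_k=y_k\prod_{i<k}y_i^{n_i\cdots n_{k-1}}$, that is,
\begin{equation}\label{fy}
f_1=y_1,\qquad f_k=f_{k-1}^{n_{k-1}}\,y_k\quad(k\geq 2).
\end{equation}
Taking values in (\ref{fy}) gives (\ref{mj}), and hence $\gcd(e_{k-1},\bb_k)=e_k$. So the $f_k$ satisfy Definition \ref{semi}, and the integers $e_k,n_k,m_k$ are ours. By (\ref{fy}), the exceptional function of $f$ is
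\[
\mathrm{Exc}_j:=y_1^{e_0}\cdots y_{j-1}^{e_{j-2}}=f_{j-1}^{\,n_{j-1}e_{j-1}}.
\]
The next lemma shows that $\M_j(r,s)$ has the property which defines it in \cite[Proposition 2.4 and Definition 2.8]{GP}.

\begin{lemma}
Among the products $Mf_j^i$ with $M$ reduced of level $j-1$, the monomial $\M_j(r,s)$ is the only one of the form $\mathrm{Exc}_j\,u_2^{\kappa_2}\cdots u_j^{\kappa_j}x_j^ry_j^s$ with $\kappa_2,\dots,\kappa_j\in\Z$. Its exponents $\kappa_2,\dots,\kappa_j$ are positive.
\end{lemma}

\begin{proof}
Let $M=x^{i_0}f_1^{i_1}\cdots f_{j-1}^{i_{j-1}}$. Put $l_j:=e_{j-1}-i$, and $l_k:=n_kl_{k+1}-i_k$ for $1\le k<j$. By (\ref{fy}),
\[
\frac{Mf_j^i}{\mathrm{Exc}_j}=Mf_{j-1}^{-n_{j-1}l_j}\,y_j^i=x_1^{i_0}y_1^{-l_1}\cdots y_{j-1}^{-l_{j-1}}\,y_j^i .
\]
Start with $r_1:=i_0$. The substitution (\ref{chart}) turns $x_k^{r_k}y_k^{-l_k}$ into $u_{k+1}^{\kappa_{k+1}}x_{k+1}^{r_{k+1}}$, where
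\begin{equation}\label{rec}
n_kr_k=r_{k+1}+m_kl_k,\qquad n_k\kappa_{k+1}=c_kr_{k+1}+l_k .
\end{equation}
So the quotient equals $u_2^{\kappa_2}\cdots u_j^{\kappa_j}x_j^{r_j}y_j^i$. Taking values gives $r_je_{j-1}=v(M)-l_jn_{j-1}\bb_{j-1}$. Thus $(r_j,i)=(r,s)$ if and only if $Mf_j^i=\M_j(r,s)$. In that case all the $l_k$ are positive and $r_j\ge0$, so (\ref{rec}) gives $r_k>0$ and $\kappa_{k+1}>0$ for $k=j-1,\dots,1$.
\end{proof}

\section{The straight line condition and irreducibility}\label{sec3}

\subsection{The expansion of $f$ in its first $j$ semi-roots}

We keep a complete sequence of semi-roots of $f$.

\begin{theorem}[{\cite[Theorem 3.1]{GP}}]\label{main}
For $2\le j\le g$, the $(x,f_1,\dots,f_j)$-expansion of $f$ has the form
\[
f=f_j^{e_{j-1}}+\sum_{(r,s)}c_{r,s}\,\M_j(r,s),\qquad c_{r,s}\in\C,
\]
where the pairs $(r,s)$ satisfy $r>0$, $0\le s<e_{j-1}$ and
\begin{equation}\label{line}
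e_{j-1}(\bb_j-n_{j-1}\bb_{j-1})\le re_{j-1}+s(\bb_j-n_{j-1}\bb_{j-1}).
\end{equation}
The terms of least intersection multiplicity with $f$ are exactly
\[
f_j^{e_{j-1}}\quad\text{and}\quad\M_j\big((e_j-k)m_j,\;kn_j\big)\quad\text{for }0\le k<e_j .
\]
In particular $f_j^{e_{j-1}}$ and $\M_j(\bb_j-n_{j-1}\bb_{j-1},0)$ are among them, and there are no others if $j=g$.
\end{theorem}

\begin{remark}
In the arXiv text of \cite{GP}, the last assertions are printed with $\bb_{j+1}-n_j\bb_j$ and $j=g-1$. These indices are misprints, and the proof given there uses the ones above. Indeed, for $j=g-1$ there are $e_{g-1}+1\ge3$ terms of least value. The complete list of these terms is not part of the statement in \cite{GP}.
\end{remark}

Fix $1\le j\le g$ and an indeterminate $Z$. For a polynomial with $f_j$-adic expansion $h=\sum_sa_sf_j^s$ we put
\[
\Phi_j(h):=\sum_s a_s(\tau)f_j(\tau)^s\,Z^s\ \in\ \C[Z][[\tau]].
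\]
The map $\Phi_j$ is additive, and $\ord_\tau\Phi_j(h)=\min_sv(a_sf_j^s)$. For nonzero $U,V\in\C[Z][[\tau]]$ we write $U\sim V$ if they have the same term of lowest order in $\tau$. Since $\C[Z]$ is a domain, this relation is compatible with products.

\begin{lemma}\label{mult}
Let $h,h'\in\C\{x\}[y]$ be nonzero.
\begin{enumerate}
\item[(i)] If $\deg h<\deg f_{j+1}$, then $\ord_\tau\Phi_j(h)=v(h)$. If moreover $v(h)\in e_{j-1}\Z$, then $\Phi_j(h)\sim h(\tau)$.
\item[(ii)] $\Phi_j(hh')\sim\Phi_j(h)\Phi_j(h')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only exponents $s<n_j$ occur in $h$. By Lemma \ref{values}(ii), a nonzero summand $a_sf_j^s$ has value congruent to $s\bb_j$ modulo $e_{j-1}$, and these classes are distinct. So the least value is attained for a single $s$, and $\Phi_j(h)\sim h(\tau)Z^s$. If $v(h)\in e_{j-1}\Z$, then $s=0$.

(ii) Let $a,a'$ be nonzero of degree less than $\deg f_j$. Then $v(aa')\in e_{j-1}\Z$ and $\deg(aa')<2\deg f_j\le\deg f_{j+1}$. So (i) gives $\Phi_j(aa')\sim a(\tau)a'(\tau)$. Multiplying a polynomial by $f_j$ multiplies its image by $f_j(\tau)Z$. Hence (ii) holds for $af_j^s$ and $a'f_j^{s'}$. Summing over all pairs of summands of $h$ and $h'$, we see that $\Phi_j(hh')-\Phi_j(h)\Phi_j(h')$ has order greater than $\ord_\tau\Phi_j(h)+\ord_\tau\Phi_j(h')$.
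\end{proof}

\begin{proposition}\label{power}
For $1\le j\le g$ we have $\Phi_j(f)\sim f_j(\tau)^{e_{j-1}}(Z^{n_j}-1)^{e_j}$.
\end{proposition}

\begin{proof}
Put $A:=f_{j+1}-f_j^{n_j}$. By Lemma \ref{values}(iii), $A(\tau)\sim-f_j(\tau)^{n_j}$. Its order $n_j\bb_j$ lies in $e_{j-1}\Z$, so Lemma \ref{mult}(i) applies to $A$ and gives
\begin{equation}\label{binom}
\Phi_j(f_{j+1})=f_j(\tau)^{n_j}Z^{n_j}+\Phi_j(A)\sim f_j(\tau)^{n_j}(Z^{n_j}-1).
\end{equation}
This is the assertion for $j=g$.

Now let $j<g$, and suppose the assertion true for $j+1$. In the $f_{j+1}$-adic expansion $f=f_{j+1}^{e_j}+\sum_{s<e_j}a_sf_{j+1}^s$ we then have
\[
v(a_s)\ge(e_j-s)\,\bb_{j+1}>(e_j-s)\,n_j\bb_j .
\]
By Lemma \ref{mult} and (\ref{binom}), the series $\Phi_j(f_{j+1}^{e_j})$ has order $e_jn_j\bb_j$, whereas $\Phi_j(a_sf_{j+1}^s)$ has order $v(a_s)+sn_j\bb_j>e_jn_j\bb_j$. Therefore $\Phi_j(f)\sim\Phi_j(f_{j+1})^{e_j}$, and we conclude by (\ref{binom}).
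\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write the $f_j$-adic expansion $f=f_j^{e_{j-1}}+\sum_{s<e_{j-1}}a_sf_j^s$. Comparing the coefficients of $Z^s$ in Proposition \ref{power}, we get
\begin{equation}\label{coeff}
v(a_s)\ge(e_{j-1}-s)\,\bb_j,\qquad\text{with equality if and only if } n_j\mid s .
\end{equation}
Let $M$ be a term of $a_s$. By Lemma \ref{values}(ii), $v(M)\ge v(a_s)$, with equality for exactly one $M$. In particular $v(M)>(e_{j-1}-s)n_{j-1}\bb_{j-1}$, and both sides are multiples of $e_{j-1}$. So $Mf_j^s=\M_j(r,s)$ for an integer $r>0$.

By (\ref{coeff}) this term has value at least $e_{j-1}\bb_j=v(f_j^{e_{j-1}})$, which by (\ref{valM}) is the inequality (\ref{line}). Equality holds for exactly one term when $s=kn_j$, and for no term when $n_j\nmid s$. In the first case (\ref{valM}) gives $r=(e_j-k)m_j$. The last sentence of the theorem follows from (\ref{mj}) and $e_g=1$.
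\end{proof}

\subsection{Approximate roots and Abhyankar's criterion}

If $F$ is monic of degree $de$, its \emph{approximate root} of degree $d$ is the unique monic polynomial $P$ of degree $d$ such that $\deg(F-P^e)<(e-1)d$. In the next proof, the construction of semi-roots is that of Seidenberg \cite{S}, as presented in \cite[Section 4]{GBP}. The use of the Tschirnhausen operator is that of \cite{AM}.

\begin{proposition}[Abhyankar--Moh]\label{AMthm}
The polynomial $f$ has a complete sequence of semi-roots consisting of approximate roots of $f$.
\end{proposition}

\begin{proof}
Suppose that semi-roots $f_1,\dots,f_j$ have been found, with $j\ge0$ and $e_j>1$. Choose $h$ with finite value $v(h)\notin e_j\Z$. For $P$ monic of degree $e_0/e_j$, divide $h=QP+R$. Lemma \ref{values}(ii) gives $v(R)\ne v(h)$, so $v(P)\le v(QP)\le v(h)$. We may therefore choose $P$ of maximal value. If $j\ge1$, then $v(P)\ge v(f_j^{n_j})$.

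Suppose that $v(P)\in e_j\Z$. Then some reduced monomial $M$ of level $j$ has the same value, by Lemma \ref{values}(iv), or trivially if $j=0$. For a suitable $c\in\C$ we get $v(P-cM)>v(P)$, contrary to the choice of $P$. So $f_{j+1}:=P$ is a next semi-root. As the $e_j$ decrease, we obtain a complete sequence.

Now fix $j$, and put $e:=e_{j-1}$ and $d:=\deg f_j$. Let $a$ be the coefficient of $f_j^{e-1}$ in the $f_j$-adic expansion of $f$. Since $n_j\nmid e-1$, Proposition \ref{power} gives $v(a)>\bb_j$. So $f_j+a/e$ has the same degree and value as $f_j$, and it may replace $f_j$ in the sequence. If $a\ne0$, the binomial formula shows that this lowers $\deg(f-f_j^e)=\deg a+(e-1)d$. After finitely many replacements $a=0$, and then $f_j$ is an approximate root.
\end{proof}

Let $F$ be any Weierstrass polynomial of degree $N>1$. Put $F_0:=x$ and $\bar B_0=E_0:=N$. While $E_{j-1}>1$, let $F_j$ be the approximate root of $F$ of degree $N/E_{j-1}$ and put $\bar B_j:=(F,F_j)_0$. If this number is finite, put $E_j:=\gcd(E_{j-1},\bar B_j)$ and $N_j:=E_{j-1}/E_j$. The \emph{weight} of a monomial $\prod F_k^{i_k}$ is $\sum i_k\bar B_k$.

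\begin{theorem}[Abhyankar]\label{criterion}
The polynomial $F$ is irreducible if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] The construction reaches an index $G$ with $E_G=1$. We then put $F_{G+1}:=F$.
\item[(ii)] $\bar B_{j+1}>N_j\bar B_j$ for $1\le j<G$.
\item[(iii)] For $1\le j\le G$, all terms of the $(x,F_1,\dots,F_j)$-expansion of $F_{j+1}$ have weight at least $N_j\bar B_j$, and some term not containing $F_j$ has exactly this weight.
\end{enumerate}
\end{theorem}

Condition (iii) is the straight line condition of \cite{Abh2} and \cite[Theorem 3.8]{GP} written out. It says that the generalized Newton polygon of $F_{j+1}$ with respect to $F_j$ has a single compact edge, joining $(N_j\bar B_j/E_j,0)$ to $(0,N_j\bar B_j/E_j)$.

\begin{proof}
Suppose that $F$ is irreducible. By Proposition \ref{AMthm}, the $F_j$ form a complete sequence of semi-roots, and weights are values. This gives (i), and (ii) follows from Lemma \ref{values}(iii). By parts (ii) and (iii) of that lemma, the least value of a term of $F_{j+1}-F_j^{N_j}$ is $N_j\bar B_j$. This is a multiple of $E_{j-1}$, so the term which attains it does not contain $F_j$. This proves (iii).

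Conversely, assume (i)--(iii). Each $N_j$ is greater than $1$, since otherwise the construction would repeat itself forever. In particular $\bar B_j>0$, so the $F_j$ vanish at the origin. Lemma \ref{values}(i) is purely arithmetical, so the terms of $F_{j+1}-F_j^{N_j}$ have distinct weights. Hence, for $1\le j\le G$,
\begin{equation}\label{over}
F_{j+1}=F_j^{N_j}+\gamma_jM_j+(\text{terms of weight}>N_j\bar B_j),
\end{equation}
where $\gamma_j\in\C^*$ and $M_j$ is a monomial in $F_0,\dots,F_{j-1}$ of weight $N_j\bar B_j$.

Let $P$ be an irreducible Weierstrass factor of $F$, and let $\nu:=(P,\cdot\,)_0$. Put
\[
\mu:=\min_{0\le k\le G}\nu(F_k)/\bar B_k>0,
\]
and let $S$ be the set of indices attaining this minimum. A monomial $M$ of weight $w$ has $\nu(M)\ge\mu w$, with equality if and only if all its factors have their index in $S$. Also $\nu(F_{j+1})>\mu N_j\bar B_j$, by (ii) if $j<G$, and because $\nu(F)=\infty$ if $j=G$. Thus (\ref{over}) gives
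\[
\nu(F_j^{N_j}+\gamma_jM_j)>\mu N_j\bar B_j .
\]
So one of these two summands has value $\mu N_j\bar B_j$ if and only if the other does. In other words, an index $j\ge1$ lies in $S$ if and only if all the factors of $M_j$ have their index in $S$.

As $M_j\neq1$ involves only indices less than $j$, the least element of $S$ must be $0$. Then $1,\dots,G$ lie in $S$, one after the other. Hence all the numbers $\mu\bar B_k$ are integers, and $E_G=1$ forces $\mu$ to be an integer. Finally $\deg P=\nu(x)=\mu N\ge N$, so $F=P$.
\end{proof}

\begin{thebibliography}{FGMN}

\bibitem[A'C-Ok]{AO} \textsc{A'Campo, N., Oka, M.}, Geometry of plane curves via Tschirnhausen resolution tower, \emph{Osaka J. Math.} \textbf{33} (1996), 1003--1033.

\bibitem[Abh1]{Abh1} \textsc{Abhyankar, S.S.}, \emph{Lectures on expansion techniques in algebraic geometry}, Tata Institute of Fundamental Research, Bombay, 1977.

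\bibitem[Abh2]{Abh2} \textsc{Abhyankar, S.S.}, Irreducibility criterion for germs of analytic functions of two complex variables, \emph{Adv. Math.} \textbf{74} (1989), 190--257.

\bibitem[A-M]{AM} \textsc{Abhyankar, S.S., Moh, T.}, Newton--Puiseux expansion and generalized Tschirnhausen transformation I, II, \emph{J. Reine Angew. Math.} \textbf{260} (1973), 47--83; \textbf{261} (1973), 29--54.

\bibitem[FGMN]{FGMN} \textsc{Fern\'andez, J., Gu\`ardia, J., Montes, J., Nart, E.}, Residual ideals of MacLane valuations, arXiv:1305.0775.

\bibitem[GB-P]{GBP} \textsc{Garc\'{\i}a Barroso, E.R., P{\l}oski, A.}, An approach to plane algebroid branches, arXiv:1208.0913.

\bibitem[G-T]{GT} \textsc{Goldin, R., Teissier, B.}, Resolving singularities of plane analytic branches with one toric morphism, in \emph{Resolution of Singularities}, Progr. Math. 181, Birkh\"auser, 2000, 315--340.

\bibitem[GP]{GP} \textsc{Gonz\'alez P\'erez, P.D.}, Approximate roots, toric resolutions and deformations of a plane branch, arXiv:0808.0158.

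\bibitem[G-P]{GwP} \textsc{Gwo\'zdziewicz, J., P{\l}oski, A.}, On the approximate roots of polynomials, \emph{Ann. Polon. Math.} \textbf{60} (1995), 199--210.

\bibitem[ML]{ML} \textsc{MacLane, S.}, A construction for absolute values in polynomial rings, \emph{Trans. Amer. Math. Soc.} \textbf{40} (1936), 363--395.

\bibitem[MO-N]{MON} \textsc{Moraes de Oliveira, N., Nart, E.}, Defectless polynomials over henselian fields and inductive valuations, arXiv:1903.06736.

\bibitem[N-S]{NS} \textsc{Novacoski, J., Spivakovsky, M.}, Key polynomials and pseudo-convergent sequences, \emph{J. Algebra} \textbf{495} (2018), 199--219.

\bibitem[PP]{PP} \textsc{Popescu-Pampu, P.}, Approximate roots, in \emph{Valuation theory and its applications, Vol. II}, Fields Inst. Commun. 33, Amer. Math. Soc., 2003, 285--321.

\bibitem[P-W]{PW} \textsc{Poteaux, A., Weimann, M.}, A quasi-linear irreducibility test in $\mathbb K[[x]][y]$, arXiv:1911.03551.

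\bibitem[S]{S} \textsc{Seidenberg, A.}, Valuation ideals in polynomial rings, \emph{Trans. Amer. Math. Soc.} \textbf{57} (1945), 387--425.

\bibitem[T]{T} \textsc{Teissier, B.}, Overweight deformations of affine toric varieties and local uniformization, arXiv:1401.5204.

\end{thebibliography}
\end{document}
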